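\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Ba}{\mathfrak{B}_a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniqueness in Anisotropic Current Density Impedance Imaging by Means of the Poincar\'e Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoell, Moradifam and Nachman that one interior measurement determines an anisotropic conductivity within a known conformal class, in any dimension $n\ge2$ and in the presence of insulating and perfectly conducting inclusions. The theorem rests on the uniqueness of the electric potential $u$ as a minimizer of a weighted total variation. Earlier proofs study the regularity and topology of the level sets of a second minimizer $v$. We show instead that, after truncating $v$, the field $(v-u)\nabla u$ is curl free, and we conclude by the Poincar\'e lemma and an integration by parts. No continuity of the coefficients is needed. Inside a perfect conductor the original uniqueness statement for the potential needs a correction: we give a counterexample and characterize all minimizers.
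\end{abstract}

\section{Introduction}

The electric conductivity of fibrous tissue depends on direction. Diffusion Tensor Imaging is used to find it up to a scalar factor, so that $\sigma=c\,\sigma_0$ with a known matrix function $\sigma_0$ and an unknown function $c$. Current Density Imaging measures the current $J$ produced inside the body $\Omega$ by a boundary voltage $f$. Hoell, Moradifam and Nachman \cite{HMN} showed that $c$ is determined by $f$, $\sigma_0$ and the single function
\[
a=(\sigma_0^{-1}J\cdot J)^{1/2},
\]
because the potential can be recovered from these data by minimizing a weighted total variation. This paper gives an elementary proof of their result.

\subsection{Background and Motivation}

The variational method is due to Nachman, Tamasan and Timonov \cite{NTT}, who treated isotropic conductivities and continuous $W^{1,1}$ competitors. Moradifam, Nachman and Tamasan added inclusions \cite{MNT1} and competitors of bounded variation \cite{MNT2}. The proof of the general anisotropic theorem in \cite{HMN} refers to the isotropic case for its last step, and the argument for that case is written out in \cite{MNT2}.

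These proofs follow a common plan. One first shows that the derivative of a second minimizer $v$ is parallel to $\nabla u$. For $BV$ functions this uses the representation formula of Amar and Bellettini \cite{AB} and the pairing of Anzellotti \cite{An}. The coarea formula and a regularity theorem of De Giorgi then show that almost all level sets of $v$ are $C^1$ hypersurfaces, and $u$ is constant on their components. Alexander duality, with a surgery around the insulators, shows that these components reach $\partial\Omega$, where the values of $u$ and $v$ are compared. A different approach, by Jerrard, Moradifam and Nachman \cite{JMN}, uses the regularity theory of minimal hypersurfaces and requires a positive $C^{1,1}$ weight.

Our proof does not use level sets. The idea is that if $\nabla v$ is parallel to $\nabla u$, then $|v-u|\nabla u$ is curl free. It is therefore the gradient of a function vanishing on $\partial\Omega$, and testing the conductivity equation with that function gives $\int_\Omega|v-u|\,\sigma\nabla u\cdot\nabla u\,dx=0$.

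From earlier work we keep the use of $J$ as a calibration \cite{NTT}, the dual definition of the functional \cite{AB}, and the idea of truncating a competitor \cite{MNT2}. The Hahn--Banach step in Lemma \ref{lower} is a standard duality argument of relaxation theory (compare \cite{AB}), and the divergence free fields \eqref{X} are classical. We have not seen the rotation of the calibration in \eqref{rot}, or the use of primitives in Lemma \ref{rigid}, applied to this problem.

\subsection{Statement of Results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with connected Lipschitz boundary. The insulating and perfectly conducting inclusions are open sets $O_0$ and $O_\infty$, possibly empty, whose closures are disjoint and contained in $\Omega$. The set $O_0$ has Lipschitz boundary and finitely many components, each diffeomorphic to a ball, with at most one component if $n=2$. Of $O_\infty$ we ask only that its boundary be a Lebesgue null set. Put $G=\Omega\setminus\overline{O_0\cup O_\infty}$.

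Let $\sigma_0$ be a measurable symmetric matrix function with $mI\le\sigma_0\le MI$, where $m>0$. (Its values where $a=0$ play no role.) We write $|\xi|_A=(A\xi\cdot\xi)^{1/2}$.

\begin{definition}\label{adm}
The triplet $(f,\sigma_0,a)$ is \emph{admissible}, and is generated by $\sigma=c\sigma_0$, if $c$ is measurable and bounded below by a positive constant on $G$, there are $u\in H^1(\Omega\setminus\overline{O_0})$ with trace $f$ on $\partial\Omega$ and a divergence free $J\in L^\infty(\Omega,\R^n)$ such that
\[
J=-\sigma\nabla u\ \text{ in }G,\qquad J=0\ \text{ in }O_0,\qquad \nabla u=0\ \text{ in }O_\infty,\qquad a=|J|_{\sigma_0^{-1}}\ \text{ in }\Omega,
\]
and $S=\{a=0\}$ is the union of an open set and a null set.
\end{definition}

These conditions follow from Definition 4.1 and the standing hypotheses of \cite{HMN}, where piecewise $C^{1,\alpha}$ boundaries are understood, as usual, to be Lipschitz. The continuity assumptions made there, and the further conditions on $S$, will not be needed.

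The weighted total variation, denoted by $\int_\Omega|Dv|_\varphi$ in \cite{HMN}, is
\[
\F[v]=\sup_{B\in\Ba}\int_\Omega v\,\nabla\cdot B\,dx,\qquad
\Ba=\{B\in L^\infty_c(\Omega,\R^n):\ \nabla\cdot B\in L^n(\Omega),\ |B|_{\sigma_0^{-1}}\le a\text{ a.e.}\}.
\]
The subscript $c$ indicates compact support, and $\F[v]=\infty$ if some $v\,\nabla\cdot B$ is not integrable. A \emph{competitor} is a measurable function $v:\Omega\to\R$ with boundary values $f$ in the sense that
\begin{equation}\label{bc}
\lim_{r\to0}r^{-n}\int_{\Omega_r(x)}\min\{|v(y)-f(x)|,1\}\,dy=0\qquad\text{for $\Haus^{n-1}$-a.e. }x\in\partial\Omega,
\end{equation}
where $\Omega_r(x)=\{y\in\Omega:|y-x|<r\}$. This condition is local, and $BV$ traces satisfy it \cite[Section 5.3]{EG}. The competitors thus include both classes used in \cite{HMN}, namely the functions with trace $f$ in $BV(\Omega\setminus\overline S)$ or in $BV_{loc}(\Omega\setminus\overline S)$. Since $u$ belongs to these classes, the following theorem also applies to minimization over either of them.

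\begin{theorem}\label{main}
Let $(f,\sigma_0,a)$ be an admissible triplet generated by $\sigma$, with potential $u$.
\begin{enumerate}
\item[(i)] The potential $u$ minimizes $\F$ among all competitors.
\item[(ii)] Every minimizer equals $u$ a.e. in $\{J\ne0\}\setminus O_\infty$.
\item[(iii)] A competitor $v$ is a minimizer if and only if $\F[v-u]=0$. In that case $v=u$ a.e. on every connected open set $U\subset\Omega$, not contained in $\overline{O_\infty}$, on which $a$ is locally bounded away from zero.
\item[(iv)] Let $O_s$ be the interior of $S\cap G$. Then $\{a=0\}\cup\{\nabla u=0\}$ is the union of the open set $Z=O_\infty\cup O_0\cup O_s$ and a null set, and
\begin{equation}\label{formula}
\sigma=\frac{a}{|\nabla u|_{\sigma_0}}\,\sigma_0\qquad\text{a.e. in }\Omega\setminus Z.
\end{equation}
Any other conductivity generating the triplet, possibly with other inclusions, has the same set $\overline Z$ and equals $\sigma$ a.e. in $\Omega\setminus Z$. In particular, a $C^\alpha$ conductivity is determined at every point of $\Omega\setminus\overline Z$.
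\end{enumerate}
\end{theorem}

This is the main theorem of \cite{HMN} (Theorems 1.4 and 4.2 there), under weaker hypotheses and with one necessary correction. It is asserted there that minimizers agree on all of $\{J\ne0\}$, including the part inside $O_\infty$. That assertion is false in general, since the zero set of $J$ may cut off part of a perfect conductor from the rest of the body. Part (iii) replaces it by an exact criterion. The correction does not affect the case $O_\infty=\emptyset$, or the determination of $\sigma$.

Section \ref{model} presents the idea in the absence of inclusions. Section \ref{prelim} contains three lemmas, from which Theorem \ref{main} is deduced in Section \ref{general}. The counterexample is given in Section \ref{example}, and Section \ref{conc} concludes.

\section{The Argument in the Absence of Inclusions}\label{model}

We begin with four observations that are valid with or without inclusions. The rules of calculus for Lipschitz and Sobolev functions that we use can be found in \cite{EG}.

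First, since $a=c|\nabla u|_{\sigma_0}$ in $G$ and $\nabla u=0$ in $O_\infty$,
\begin{equation}\label{grad}
|\nabla u|\le Ca\qquad\text{a.e. in }\Omega\setminus\overline{O_0}.
\end{equation}
A function with bounded gradient on a bounded Lipschitz open set is Lipschitz. We may therefore extend $u$ to a Lipschitz function on $\R^n$, and we fix such an extension. Checking in $G$, $O_0$ and $O_\infty$ separately, we find
\begin{equation}\label{cal}
-J\cdot\nabla u=a|\nabla u|_{\sigma_0}\qquad\text{a.e. in }\Omega.
\end{equation}
We set
\[
E=\int_\Omega a|\nabla u|_{\sigma_0}\,dx,\qquad P=\{x\in\Omega:\ a|\nabla u|_{\sigma_0}>0\}.
\]
Up to null sets, $P=G\setminus S=\{J\neq0\}\setminus O_\infty$.

Second, $J$ is bounded and divergence free, so
\begin{equation}\label{div}
\int_\Omega J\cdot\nabla\psi\,dx=0\qquad\text{for all }\psi\in W^{1,1}_0(\Omega).
\end{equation}

Third, the bounded vector fields
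\begin{equation}\label{X}
X_{ij}=(\partial_ju)\,e_i-(\partial_iu)\,e_j
\end{equation}
are divergence free in the sense of distributions and orthogonal to $\nabla u$. Since $\nabla\cdot(wX_{ij})=\partial_i(w\,\partial_ju)-\partial_j(w\,\partial_iu)$, a field $w\nabla u$ is curl free exactly when all the fields $wX_{ij}$ are divergence free.

Fourth, $\R^n\setminus\overline\Omega$ is connected. Indeed, each point of the Lipschitz boundary $\partial\Omega$ adjoins exactly one component of this set. That component is locally constant, hence constant, along $\partial\Omega$, and every component adjoins $\partial\Omega$.

\begin{proposition}\label{easy}
Suppose that $O_0=O_\infty=\emptyset$ and that $v\in W^{1,1}(\Omega)$ has trace $f$. Then $\int_\Omega a|\nabla v|_{\sigma_0}dx\ge E$, and equality implies $v=u$ a.e. in $\{J\ne0\}$.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{div} and \eqref{cal},
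\[
\int_\Omega a|\nabla v|_{\sigma_0}\,dx\ge-\int_\Omega J\cdot\nabla v\,dx=-\int_\Omega J\cdot\nabla u\,dx=E.
\]
If equality holds, then $\nabla u$ and $\nabla v$ are linearly dependent a.e., so $X_{ij}\cdot\nabla v=0$. The function $w=\min\{|v-u|,1\}$, extended by zero, lies in $W^{1,1}(\R^n)$, and $\nabla\cdot(wX_{ij})=X_{ij}\cdot\nabla w=0$. By the Poincar\'e lemma, $w\nabla u=\nabla\psi$ for a Lipschitz function $\psi$ on $\R^n$. This function is constant on $\R^n\setminus\overline\Omega$, and we take the constant to be zero. Then \eqref{div} gives $0=-\int_\Omega J\cdot\nabla\psi\,dx=\int_\Omega w\,a|\nabla u|_{\sigma_0}dx$, so $w=0$ a.e. in $P$.
\end{proof}

This already yields Theorems 1.3 and 2.3 of \cite{HMN}, in whose setting $J$ is bounded by the Schauder estimates. The proposition itself is not used below.

\section{Preliminaries for the General Case}\label{prelim}

A general competitor has no gradient, so we shall work directly with the supremum that defines $\F$. We also need primitives in the complement of the insulators.

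\subsection{A Lower Bound for the Weighted Total Variation}

Fix $k>\max_{\overline\Omega}|u|$ and let $T(s)=\max\{-k,\min\{s,k\}\}$. The field $B$ in the next lemma need not have compact support.

\begin{lemma}\label{lower}
Let $v$ be a competitor with $\F[v]<\infty$, and let $w=T(v)-u$. Then $av\in L^1_{loc}(\Omega)$. If $|B|_{\sigma_0^{-1}}\le a$ and $|\nabla\cdot B|\le\lambda a$ in $\Omega$ for some constant $\lambda>0$, then
\begin{equation}\label{low}
\F[v]\ge\int_\Omega\big(w\,\nabla\cdot B-B\cdot\nabla u\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta\in C_c^\infty(\Omega)$ and $|\zeta|\le1$, then $\zeta J\in\Ba$, so $vJ\cdot\nabla\zeta$ is integrable. Taking $\zeta$ locally equal to a small multiple of each coordinate function gives $av\in L^1_{loc}(\Omega)$.

Suppose first that $B$ has compact support $K\subset\Omega$. The right side of \eqref{low} is then $\int T(v)\nabla\cdot B\,dx$. For any $\phi\in C_c^\infty(\Omega)$ this equals
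\[
\int_K\big((T(v)-T(\phi))\nabla\cdot B-B\cdot\nabla (T(\phi))\big)\,dx\le\int_K\big(\lambda|v-\phi|+|\nabla\phi|_{\sigma_0}\big)\,a\,dx.
\]
The infimum of the last integral over $\phi$ is the distance from $(v,0)$ to the subspace of pairs $(\phi,\nabla\phi)$ in $L^1(K,a\,dx;\R\times\R^n)$, normed by $\int_K(\lambda|g|+|h|_{\sigma_0})a\,dx$. By the Hahn--Banach theorem this distance equals $\int vp\,dx$ for some pair $(p,Q)$, vanishing outside $K$, with
\[
|p|\le\lambda a,\qquad |Q|_{\sigma_0^{-1}}\le a,\qquad\int(p\phi+Q\cdot\nabla\phi)\,dx=0\quad\text{for all }\phi.
\]
Thus $p=\nabla\cdot Q$ and $Q\in\Ba$, so $\int vp\,dx\le\F[v]$. This proves \eqref{low} for such $B$.

In general, let $d$ be the distance to $\partial\Omega$ and put $\eta_\delta=\min\{1,(d/\delta-1)_+\}$. Apply \eqref{low} to $\eta_\delta B$, with a larger $\lambda$, and let $\delta\to0$. It suffices to show that the extra term $\int_\Omega wB\cdot\nabla\eta_\delta\,dx$ tends to zero. If $d(y)<2\delta$, the part of $\partial\Omega$ within distance $3\delta$ of $y$ has $\Haus^{n-1}$ measure at least $\delta^{n-1}/C$. Hence, by Fubini's theorem,
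\[
\int_\Omega|w||\nabla\eta_\delta|\,dy\le\frac1\delta\int_{\Omega\cap\{d<2\delta\}}|w|\,dy\le C\int_{\partial\Omega}\Big(\delta^{-n}\int_{\Omega_{3\delta}(x)}|w|\,dy\Big)d\Haus^{n-1}(x).
\]
The expression in parentheses is bounded, and it tends to zero for a.e. $x$ by \eqref{bc} and the continuity of $u$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Curl Free Fields Outside the Insulators}

Let $D=\R^n\setminus\overline{O_0}$. The topological hypotheses enter only through the following form of the Poincar\'e lemma.

\begin{lemma}\label{poincare}
If $Y\in L^\infty(D,\R^n)$ is curl free in $D$ and vanishes outside $\Omega$, then $Y=\nabla\psi$ in $D$ for some Lipschitz function $\psi$ on $\R^n$ that vanishes outside $\Omega$.
\end{lemma}

\begin{proof}
On each ball in $D$ the field $Y$ has a Lipschitz primitive, unique up to a constant. Continuing a primitive around a loop $\gamma\subset D$ changes it by a constant, the period of $\gamma$. The period is invariant under homotopy in $D$, and it is zero for loops outside $\overline\Omega$.

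Identify each component of $O_0$ with a ball, and remove the centres from $\R^n$. In the punctured space $\gamma$ is homotopic to a loop outside $\overline\Omega$: for $n\ge3$ this space is simply connected, and for $n=2$ there is at most one puncture. The homotopy can be pushed into $D$ without moving its end loops, first radially from the centres into a thin collar of the Lipschitz boundary $\partial O_0$, and then across that collar. So all periods vanish, and $Y$ has a primitive $\psi$ on $D$.

This primitive is constant on the connected set $\R^n\setminus\overline\Omega$, and we subtract that constant. Since its gradient is bounded, $\psi$ is Lipschitz and has a Lipschitz extension across $\overline{O_0}$.
\end{proof}

In Proposition \ref{easy} the factor $w$ was nonnegative. A second application of the Poincar\'e lemma makes this unnecessary.

\begin{lemma}\label{rigid}
Let $w\in L^\infty(\R^n)$ vanish outside $\Omega$. If $w\nabla u$ is curl free in $D$, then $w=0$ a.e. in $P$.
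\end{lemma}

\begin{proof}
Write $w\nabla u=\nabla\psi$ in $D$, with $\psi$ as in Lemma \ref{poincare}. Then
\[
\nabla\cdot(\psi^2X_{ij})=2\psi w\,\nabla u\cdot X_{ij}=0\qquad\text{in }D,
\]
so $\psi^2\nabla u$ is also curl free in $D$. By the same lemma, $\psi^2\nabla u=\nabla\Psi$ in $D$, where $\Psi$ is Lipschitz and vanishes outside $\Omega$. Since $J=0$ in $O_0$, \eqref{div} and \eqref{cal} give
\[
0=-\int_\Omega J\cdot\nabla\Psi\,dx=\int_\Omega\psi^2\,a|\nabla u|_{\sigma_0}\,dx.
\]
Hence $\psi=0$ a.e. in $P$. The gradient of a Lipschitz function vanishes a.e. on its zero set, so $w\nabla u=\nabla\psi=0$ a.e. in $P$. As $\nabla u\ne0$ in $P$, the lemma follows.
\end{proof}

\section{Uniqueness and Determination of the Conformal Factor}\label{general}

We now prove Theorem \ref{main}.

\begin{proof}[Proof of (i) and (ii)]
For $B\in\Ba$ we have $\int_\Omega u\,\nabla\cdot B\,dx=-\int_\Omega B\cdot\nabla u\,dx\le E$. Thus $\F[u]\le E$.

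Let $v$ be a competitor with $\F[v]<\infty$, and extend $w=T(v)-u$ by zero outside $\Omega$. Fix $i,j$ and $\zeta\in C_c^\infty(D)$; note that $\zeta$ need not vanish on $\partial\Omega$. By \eqref{grad}, the field $\zeta X_{ij}$ and its divergence $X_{ij}\cdot\nabla\zeta$ are bounded in $\Omega$ by a constant times $a$. After multiplying $\zeta$ by a small positive constant, we have $|\zeta X_{ij}|_{\sigma_0^{-1}}\le a$. Moreover $\sigma_0^{-1}J\cdot\zeta X_{ij}=0$ a.e., because $\sigma_0^{-1}J=-c\nabla u$ in $G$ and $\zeta X_{ij}=0$ in the inclusions. Hence the rotated current
\begin{equation}\label{rot}
B=(\cos t)\,J+(\sin t)\,\zeta X_{ij}
\end{equation}
satisfies $|B|_{\sigma_0^{-1}}\le a$ for every $t\in\R$. Lemma \ref{lower}, together with \eqref{cal} and $X_{ij}\cdot\nabla u=0$, gives
\[
\F[v]\ge E\cos t+\sin t\int_D wX_{ij}\cdot\nabla\zeta\,dx.
\]
Maximizing over $t$, we obtain
\begin{equation}\label{pyth}
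\F[v]^2\ge E^2+\Big(\int_D wX_{ij}\cdot\nabla\zeta\,dx\Big)^2.
\end{equation}
In particular $\F[v]\ge E\ge\F[u]$. This proves (i) and shows that the minimum is $E$.

If $v$ is a minimizer, the integral in \eqref{pyth} vanishes for all $i$, $j$ and $\zeta$. This says that $w\nabla u$ is curl free in $D$. By Lemma \ref{rigid}, $T(v)=u$ a.e. in $P$. Since $|u|<k$, it follows that $v=u$ a.e. in $P$, which is (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
If $\F[v-u]=0$, then $\F[v]\le\F[u]$ by subadditivity, so $v$ is a minimizer.

Conversely, let $v$ be a minimizer and let $B\in\Ba$. Put $\beta_\delta=(1-\operatorname{dist}(\cdot,O_\infty)/\delta)_+$, with $\beta_\delta=0$ if $O_\infty$ is empty, and let $\eta_\delta$ be as in the proof of Lemma \ref{lower}. For small $\delta$ we have $\eta_\delta=1$ on the support of $\beta_\delta$, so by convexity of the norm
\[
B_\delta=\eta_\delta J+\beta_\delta(B-J)\in\Ba.
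\]
The fields $B_\delta$ and $B$ agree in $O_\infty$, and both vanish in the interior of $S$. Almost everywhere outside these two open sets, $v=u$ by (ii). Hence $(v-u)\nabla\cdot B_\delta=(v-u)\nabla\cdot B$ a.e., and
\[
E\ge\int_\Omega v\,\nabla\cdot B_\delta\,dx=-\int_\Omega B_\delta\cdot\nabla u\,dx+\int_\Omega(v-u)\,\nabla\cdot B\,dx.
\]
As $\delta\to0$, $B_\delta\to J$ boundedly in $\Omega\setminus\overline{O_\infty}$, while $\nabla u=0$ a.e. in $\overline{O_\infty}$. The first term on the right therefore tends to $E$. So the second is nonpositive for every $B\in\Ba$, that is, $\F[v-u]=0$.

Now let $U$ be as in the statement. Then $v\in L^1_{loc}(U)$ by Lemma \ref{lower}, and each $B\in C_c^\infty(U,\R^n)$ satisfies $\pm\varepsilon B\in\Ba$ for small $\varepsilon>0$. Thus $v-u$ has zero distributional gradient in $U$ and is constant there. The constant is zero by (ii), applied on the nonempty open set $U\setminus\overline{O_\infty}$.
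\end{proof}

\begin{proof}[Proof of (iv)]
The set $S\cap G$ is the union of $O_s$ and a null set, so $P=\Omega\setminus Z$ up to null sets. Since $a$ or $\nabla u$ vanishes at each point of $Z$, this gives the stated decomposition. Formula \eqref{formula} follows from $a=c|\nabla u|_{\sigma_0}$ in $G$.

Let $\sigma'$ generate the same triplet, with corresponding $u'$, $P'$ and $Z'$. By (i), the Lipschitz functions $u$ and $u'$ minimize the same functional. By (ii), applied to each of them, they agree a.e. in $P\cup P'$, and hence so do their gradients. By the definition of $P$, it follows that $P=P'$ up to a null set, and \eqref{formula} gives $\sigma=\sigma'$ a.e. there. Finally, the open sets $Z$ and $Z'$ differ by a null set, so they have the same closure.
\end{proof}

\section{Appendix: Non-uniqueness Inside a Perfect Conductor}\label{example}

We show that $O_\infty$ cannot be omitted from Theorem \ref{main}(ii), even under all the hypotheses of \cite{HMN}. In polar coordinates on $\R^2$, take $\Omega=\{r<3\}$, $O_\infty=\{r<2\}$, $O_0=\emptyset$ and $\sigma=\sigma_0=I$. Let
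\[
u=\begin{cases}(r-4/r)\cos\theta,&r\ge2,\\ 0,&r\le2,\end{cases}
\qquad
H=\begin{cases}(r+4/r)\sin\theta,&r\ge2,\\ 4(r-1)^2\sin\theta,&1\le r\le2,\\ (1-r)^2,&r\le1,\end{cases}
\]
and put $f=u|_{\partial\Omega}$, $J=(-\partial_2H,\partial_1H)$ and $a=|J|$.

Since $H$ is Lipschitz, $J$ is bounded and divergence free. For $r>2$ we have $u+iH=z-4/z$, so $J=-\nabla u$ there, and the net flux through $\{r=2\}$ is zero. The function $a$ vanishes only on the unit circle and at the points $(0,\pm2)$. The triplet $(f,I,a)$ is therefore admissible in the sense of \cite{HMN}, and $S$ satisfies the structural hypothesis imposed there.

Near the unit circle, $a\le C|r-1|$. Let $\phi_\delta=\min\{1,(1-r)_+/\delta\}$. For every $B\in\Ba$,
\[
\Big|\int_\Omega\phi_\delta\,\nabla\cdot B\,dx\Big|\le\frac1\delta\int_{\{1-\delta<r<1\}}a\,dx\longrightarrow0\qquad\text{as }\delta\to0.
\]
Hence $\F[\chi_{\{r<1\}}]=0$, and $u+\chi_{\{r<1\}}$ is a second minimizer. It belongs to $BV(\Omega)$, is locally Lipschitz off $S$, and differs from $u$ on the unit disc, where $J\ne0$ a.e.

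\section{Conclusions}\label{conc}

Uniqueness for this inverse problem follows from two facts. Rotating the current towards the fields $X_{ij}$ shows that a minimizer $v$ makes $(T(v)-u)\nabla u$ curl free outside the insulators. Conservation of current then forces this field to vanish there. Both facts hold for measurable coefficients, and neither requires information about the level sets of $u$ or $v$. The assumptions that $\partial\Omega$ is connected and that the insulators are balls, at most one in the plane, serve only to provide primitives that vanish outside the body.

\end{document}
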